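\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Axiomatizing correspondences by one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with explicit axioms, of the theorem of Goldbring, Hart and Sinclair that the triples $(M,H,N)$, consisting of two tracial von Neumann algebras and a correspondence between them, form an elementary class. The proof rests on one estimate for the distance from a vector to the set of $K$-bounded vectors. We then turn to their main theorem, in which $M$ and $N$ are fixed. We show that it is false in its stated generality: it holds precisely when $M$ and $N$ are both atomic, and in that case the same estimate proves it. Finally, we show that no other choice of sets of vectors as sorts repairs the non-atomic case.
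\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{GHS}, Goldbring, Hart and Sinclair extended the model theory of tracial von Neumann algebras \cite{FHS} to correspondences. They present a correspondence $H$ by its \emph{dissection}, a metric structure whose $K$th sort is the set $S_K(H)$ of $K$-bounded vectors. Their main theorem \cite[Theorem 4.1.2]{GHS} states that, for any fixed tracial von Neumann algebras $M$ and $N$, the dissections of $M$-$N$ correspondences form an elementary class, equivalent as a category to the $M$-$N$ correspondences themselves. A second version \cite[Theorem 4.4.2]{GHS} makes the same assertion for triples $(M,H,N)$, with the algebras included in the structure. The aim of this paper is to give a simple proof of as much of this as is true.

The version with fixed algebras cannot be proved at full strength, because it is false. Take $M=L^\infty[0,1]$, $N=\mathbb C$ and $H=L^2[0,1]$, so that $S_K(H)=\{f:|f|^2\leq K\}$. Let $f_n$ equal $\sqrt2$ where the $n$th binary digit is $1$, and $0$ elsewhere. Since $|f_n|^2\to1$ weak$^*$, the sequence $(f_n)$ defines an element of the second sort of the ultrapower which is $1$-bounded over $M$ and $N$. But each $f_n$ has distance $1-1/\sqrt2$ from $S_1(H)$, so this element does not come from the first sort. The ultrapower is therefore not a dissection.

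We prove the version for triples in full (Theorem \ref{triples}). For fixed $M$ and $N$, we prove that the equivalence of categories always holds, and that the class is elementary exactly when both algebras are direct sums of matrix algebras (Theorem \ref{fixed}). In particular, it is never elementary when one of them is a II$_1$ factor.

The argument in \cite{GHS} establishes a density theorem for bounded vectors by combining Mazur's lemma with an infinite iteration on each side. It then deduces closure under ultraproducts and ultraroots, and obtains axioms afterwards from a definability argument. We replace all of these steps by the inequality
\[
\dist(\xi,S_K(H))^2\leq \sup_{\|a\|\leq1}\bigl(\|a\xi\|^2-K\|a\|_2^2\bigr)+\sup_{\|b\|\leq1}\bigl(\|\xi b\|^2-K\|b\|_2^2\bigr).
\]
It holds in every correspondence, by a few lines of functional calculus. Imposed as an axiom, it forces the $K$th sort to contain every $K$-bounded vector, as the right-hand side is continuous and vanishes on such vectors. The inequality is first-order when one can quantify over the algebras, and it can be approximated by first-order conditions when their unit balls are compact in the $2$-norm.

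The truncation used to prove the inequality is not new. It appears in \cite[Lemma 3.1.4]{GHS}, where it is adapted from Anantharaman and Popa \cite[Lemma 13.1.11]{AP}. Ioana and Tan \cite[Section 2.2]{IT} use a related spectral cut-off to produce subtracial vectors, after first passing to an infinite multiple of the bimodule to turn weak convergence of densities into norm convergence. Peterson \cite[Section 3]{Pe} gives a short spectral argument that bounded vectors over ultraproduct algebras lift to uniformly bounded families. Neither of these last two arguments is concerned with axioms. The point added here is that the truncation error is bounded by a formula which can itself serve as the axiom.

In Section 2, we prove the inequality. In Section 3, we discuss ultraproducts and give the general counterexample; the positive results do not depend on this section. Section 4 contains the axioms and the two theorems, and ends by showing that the failure for non-atomic algebras persists for other choices of sorts. We do not revisit the results of \cite{GHS} on stability and property (T), which are formulated in terms of the theory with fixed algebras.

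We take for granted the basic theory of tracial von Neumann algebras \cite{AP} and of continuous logic \cite{BBHU}. Numbered references to \cite{GHS} are to the arXiv version; no result of that paper is used in our proofs.

\section{Correspondences and bounded vectors}

\subsection{Reminders}\label{reminders}

Throughout, $M$ and $N$ are von Neumann algebras with faithful normal tracial states, both written $\tau$. We put $\|a\|_2=\tau(a^*a)^{1/2}$ and write $M_1$ for the operator norm unit ball. Every positive normal functional on $M$ has the form $\tau(\,\cdot\,h)$ for a positive $h\in L^1(M)$, its \textbf{density}. An $M$-$N$ \textbf{correspondence} is a Hilbert space $H$ with commuting normal unital representations of $M$ and $N^{\mathrm{op}}$, written as left and right multiplication.

\begin{defn}
For $K>0$, a vector $\xi\in H$ is \textbf{$K$-bounded} if
\[
\|a\xi\|^2\leq K\|a\|_2^2\quad\text{and}\quad\|\xi b\|^2\leq K\|b\|_2^2\qquad(a\in M,\ b\in N).
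\]
The set of such vectors is denoted $S_K(H)$. A vector is \textbf{bounded} if it is $K$-bounded for some $K$.
\end{defn}

Writing positive elements as $a^*a$ or $bb^*$ shows that this agrees with the definition in \cite{GHS}. The set $S_K(H)$ is closed and lies in the ball of radius $\sqrt K$. If $\xi\in S_K(H)$ and $\eta\in S_L(H)$, then $\xi+\eta$ is $(\sqrt K+\sqrt L)^2$-bounded by the triangle inequality. The vector $a\xi$ is $\|a\|^2K$-bounded, because $\|ca\|_2\leq\|a\|\|c\|_2$ and $\|a\xi b\|\leq\|a\|\|\xi b\|$. We also have
\[
\|a\xi-a'\eta\|\leq\sqrt K\,\|a-a'\|_2+\|a'\|\,\|\xi-\eta\|.
\]
The corresponding statements hold for the right action.

\subsection{The distance to the $K$-bounded vectors}

\begin{defn}
The \textbf{$K$-excess} of $\xi\in H$ is
\[
\delta_K(\xi):=\sup_{a\in M_1}\bigl(\|a\xi\|^2-K\|a\|_2^2\bigr)+\sup_{b\in N_1}\bigl(\|\xi b\|^2-K\|b\|_2^2\bigr).
\]
\end{defn}

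Both suprema are nonnegative, so $\delta_K$ vanishes exactly on $S_K(H)$. It is continuous on $H$: passing from $\xi$ to $\eta$ changes each supremum by at most $(\|\xi\|+\|\eta\|)\|\xi-\eta\|$.

\begin{lem}\label{key}
Let $H$ be an $M$-$N$ correspondence. For all $\xi\in H$ and $K>0$, we have
\[
\dist(\xi,S_K(H))^2\leq\delta_K(\xi).
\]
Moreover, the bounded vectors are dense in $H$.
\end{lem}

\begin{proof}
Let $h\in L^1(M)$ and $k\in L^1(N)$ be the densities of $a\mapsto\ip{a\xi}{\xi}$ and $b\mapsto\ip{\xi b}{\xi}$. Put $f(t):=\min\{1,\sqrt{K/t}\}$, with $f(0):=1$, and let $x:=f(h)\in M$ and $y:=f(k)\in N$. These are positive contractions, and $xhx=\min\{h,K\}$. Hence
\[
\|ax\xi y\|^2\leq\|ax\xi\|^2=\tau(a^*a\,xhx)\leq K\|a\|_2^2\qquad(a\in M).
\]
The same holds on the right, so $x\xi y\in S_K(H)$.

For $s,t\in[0,1]$ we have $(1-st)^2\leq1-s^2t^2\leq(1-s^2)+(1-t^2)$. Since $x$ and $y$ act on $H$ as commuting positive contractions, it follows that
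\begin{equation}\label{error}
\begin{split}
\|\xi-x\xi y\|^2&\leq\tau((1-x^2)h)+\tau((1-y^2)k)\\
&=\tau((h-K)_+)+\tau((k-K)_+).
\end{split}
\end{equation}
If $p$ and $q$ are the spectral projections of $h$ and $k$ for $(K,\infty)$, the last line equals
\[
\bigl(\|p\xi\|^2-K\|p\|_2^2\bigr)+\bigl(\|\xi q\|^2-K\|q\|_2^2\bigr)\leq\delta_K(\xi).
\]
Finally, the last line of \eqref{error} tends to $0$ as $K\to\infty$, since $h$ and $k$ are integrable. This proves density.
\end{proof}

\begin{remark}
The approximant $x\xi y$ lies in $M\xi N$. So if $\xi_n\to\xi\in S_K(H)$, then $\delta_K(\xi_n)\to0$, and $\xi$ is a limit of $K$-bounded vectors $x_n\xi_ny_n$. This recovers the density theorem \cite[Proposition 3.1.6]{GHS}.
\end{remark}

\section{Bounded vectors in ultraproducts}

\subsection{Fixed algebras}\label{fixedultra}

Recall that $M$ is \textbf{atomic} if it is a finite or countable direct sum of matrix algebras. If $M$ is not atomic, it has a nonzero central projection $z$ such that $zM$ has no minimal projections. Repeatedly halving $z$ produces a unital copy of $L^\infty[0,1]$ in $zM$, on which $\tau$ is $\tau(z)$ times the Lebesgue integral. Let $r_1,r_2,\ldots\in zM$ be its Rademacher functions. They are self-adjoint and satisfy $r_n^2=z$ and $\tau(r_n)=0$. Being bounded and orthogonal in $L^2(M)$, they tend weakly to $0$.

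\begin{example}\label{counter}
Suppose that $M$ is not atomic, and let $N$ be arbitrary. In the coarse correspondence $H=L^2(M)\otimes L^2(N)$, set
\[
\xi_n:=\sqrt2\,p_n\otimes1,\qquad\text{where }p_n:=\tfrac12(z+r_n).
\]
Each $p_n$ is a projection of trace $\tau(z)/2$, and
\[
\|a\xi_n\|^2=\tau(a^*a(z+r_n)),\qquad\|\xi_nb\|^2=\tau(z)\|b\|_2^2.
\]
Thus $\xi_n\in S_2(H)$, and
\begin{equation}\label{limit}
\lim_n\|a\xi_n\|^2\leq\|a\|_2^2,\qquad\lim_n\|\xi_nb\|^2\leq\|b\|_2^2\qquad(a\in M,\ b\in N).
\end{equation}
On the other hand, every $\eta\in S_1(H)$ satisfies
\begin{equation}\label{far}
\|\xi_n-\eta\|\geq\|p_n\xi_n\|-\|p_n\eta\|\geq(\sqrt2-1)\|p_n\|_2=(\sqrt2-1)\sqrt{\tau(z)/2}.
\end{equation}
So, for any nonprincipal ultrafilter $\cU$ on $\mathbb N$, the class $(\xi_n)^\bullet$ in the Hilbert space ultrapower $H^\cU$ is $1$-bounded over $M$ and $N$, but has no representative consisting of $1$-bounded vectors.
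\end{example}

This contradicts \cite[Lemma 3.1.4 and Proposition 3.1.7]{GHS}. The proof of that lemma infers $2$-norm convergence of the densities along $\cU$ from their weak convergence. In the example, the left densities $z+r_n$ converge weakly to $z$ while staying at distance $\|z\|_2$ from it.

\subsection{Varying algebras}

The difficulty disappears if boundedness is tested against the ultraproducts of the algebras. The following is the lifting statement of \cite[Theorem 3.2.4]{GHS}.

\begin{prop}
For $i\in I$, let $H_i$ be an $M^{(i)}$-$N^{(i)}$ correspondence and let $\xi_i\in H_i$, with $\sup_i\|\xi_i\|<\infty$. Let $\cU$ be an ultrafilter on $I$. Suppose that
\[
\lim_\cU\|a_i\xi_i\|^2\leq K\lim_\cU\|a_i\|_2^2\quad\text{and}\quad\lim_\cU\|\xi_ib_i\|^2\leq K\lim_\cU\|b_i\|_2^2
\]
for all families of contractions $a_i\in M^{(i)}$ and $b_i\in N^{(i)}$. Then there are $\eta_i\in S_K(H_i)$ with $\lim_\cU\|\xi_i-\eta_i\|=0$.
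\end{prop}

\begin{proof}
Choosing $a_i$ and $b_i$ to attain the two suprema in $\delta_K(\xi_i)$ to within $\epsilon$, we get $\lim_\cU\delta_K(\xi_i)\leq2\epsilon$ for every $\epsilon>0$. Now take for $\eta_i$ the approximant constructed in Lemma \ref{key}.
\end{proof}

\section{Axiomatizing correspondences}

\subsection{Languages and dissections}

From now on, $K$ and $L$ are positive integers. We use the two languages of \cite{GHS}. Both have sorts $S_K$, inclusion symbols $i_{KL}\colon S_K\to S_L$ for $K<L$, symbols for addition, and predicates for the real and imaginary parts of the inner product. They differ in how they treat the actions.
\begin{enumerate}
\item The language $\cL_{M,N}$ for fixed algebras has, on each sort, a unary function symbol for every element of $M$ and of $N$.
\item The language $\cL_\cF$ for triples contains two copies of the language of tracial von Neumann algebras, whose sorts are operator norm balls with the $2$-norm metric. It has binary function symbols for the actions of these balls on the sorts $S_K$.
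\end{enumerate}
Target sorts, bounds and moduli of continuity are supplied by the estimates in Section \ref{reminders}. Scalars act as elements of the algebras, and we suppress the inclusion symbols when writing formulas. To handle the algebra sorts of $\cL_\cF$, we use the following result.

\begin{fact}[{\cite[Proposition 3.3]{FHS}; see \cite{GH} for the many-sorted form}]\label{tr}
There is a theory $T_{\mathrm{tr}}$ whose models are, up to isomorphism, exactly the systems of operator norm balls of tracial von Neumann algebras. The embeddings between models are the restrictions of the trace-preserving unital $*$-homomorphisms.
\end{fact}

In either language, the \textbf{dissection} of a correspondence $H$ interprets $S_K$ as $S_K(H)$, with the metric of $H$, and gives the other symbols their intended meanings. Let $\cC_{M,N}$ and $\cF$ be the classes of structures isomorphic to dissections in $\cL_{M,N}$ and $\cL_\cF$ respectively. We view them as categories with embeddings as morphisms.

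Let $\Corr(M,N)$ be the category of $M$-$N$ correspondences with isometric bimodule maps. Let $\Corr$ be the category of triples $(M,H,N)$, in which a morphism $(\alpha,v,\beta)$ consists of trace-preserving unital $*$-homomorphisms $\alpha,\beta$ and a linear isometry $v$ such that $v(a\xi b)=\alpha(a)v(\xi)\beta(b)$ and $v$ preserves $K$-boundedness for every $K$. The morphisms of $\Corr$ are left implicit in \cite{GHS}. The last requirement is needed for dissection to be a functor, and it is automatic when $\alpha$ and $\beta$ are identity maps.

\begin{prop}\label{equiv}
Dissection is an equivalence of categories from $\Corr$ to $\cF$ and, for all $M$ and $N$, from $\Corr(M,N)$ to $\cC_{M,N}$.
\end{prop}

\begin{proof}
A morphism restricts to an embedding of dissections. Conversely, an embedding commutes with the inclusions, so it defines a single linear isometry on the space of bounded vectors. This map preserves each sort and intertwines the actions; in $\cL_\cF$, it does so along the homomorphisms given by Fact \ref{tr}. By density (Lemma \ref{key}), it extends uniquely to a morphism. Thus dissection is fully faithful, and it is essentially surjective by definition.
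\end{proof}

\subsection{The axioms}

We treat the two languages together. In $\cL_\cF$, we impose $T_{\mathrm{tr}}$ on both algebra parts, call the resulting algebras $M$ and $N$, and read $a$ and $b$ below as universally quantified variables. In $\cL_{M,N}$, we take one axiom for each $a\in M$ and $b\in N$, and $\|a\|_2$ and $\|b\|_2$ are real constants. Let $T_0$ consist of the following axioms, together with $T_{\mathrm{tr}}$ in the case of $\cL_\cF$.
\begin{enumerate}
\item[(A1)] The inclusions are isometric and are compatible with one another and with the other symbols. The union $V$ of the sorts $S_K$ is a complex inner product space whose norm induces their metrics.
\item[(A2)] The actions make $V$ a unital $M$-$N$ bimodule over $\mathbb C$, with $\ip{a\xi}{\eta}=\ip{\xi}{a^*\eta}$ and $\ip{\xi b}{\eta}=\ip{\xi}{\eta b^*}$.
\item[(A3)] Every $\xi\in S_K$ satisfies $\|a\xi\|^2\leq K\|a\|_2^2$ and $\|\xi b\|^2\leq K\|b\|_2^2$.
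\end{enumerate}
Written sort by sort, (A1)--(A3) are universally quantified identities and inequalities.

Given $\cA\models T_0$, let $H(\cA)$ be the completion of $V$. Writing $\|a\|^2-a^*a=c^*c$ in $M$ gives $\|a\|^2\|\xi\|^2-\|a\xi\|^2=\|c\xi\|^2\geq0$, so the left action extends to $H(\cA)$. If a net $a_j$ of positive elements increases to $a$, then $\|a-a_j\|_2\to0$. By (A3), $a_j\xi\to a\xi$ for all $\xi\in V$, and hence for all $\xi\in H(\cA)$. The left action is therefore normal, and the same applies on the right. So $H(\cA)$ is a correspondence, and
\[
S_K^\cA\subseteq S_K(H(\cA)).
\]
The set $S_K^\cA$ is closed in $H(\cA)$, since the sorts of a metric structure are complete. The reverse inclusion will come from one more condition, imposed for all $K<L$:
\begin{enumerate}
\item[(A4)] Every $\xi\in S_L$ satisfies $\displaystyle\inf_{\eta\in S_K}\|\xi-\eta\|^2\leq\delta_K(\xi)$.
\end{enumerate}

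\begin{prop}\label{recognize}
In either language, a structure is isomorphic to a dissection if and only if it is a model of $T_0$ satisfying \textup{(A4)}.
\end{prop}

\begin{proof}
A dissection clearly satisfies $T_0$, and it satisfies (A4) by Lemma \ref{key}. Conversely, suppose that $\cA\models T_0$ satisfies (A4). Then
\[
\dist(\xi,S_K^\cA)^2\leq\delta_K(\xi)
\]
for all $\xi\in V$, and by continuity for all $\xi\in H(\cA)$. If $\xi$ is $K$-bounded, the right-hand side is $0$, so $\xi$ belongs to the closed set $S_K^\cA$. Hence $\cA$ is the dissection of $H(\cA)$.
\end{proof}

\subsection{Elementarity of the class of triples}

\begin{thm}\label{triples}
The class $\cF$ is elementary, and it is equivalent as a category to $\Corr$.
\end{thm}

\begin{proof}
The unit balls $M_1$ and $N_1$ are sorts of $\cL_\cF$, so (A4) is the first-order condition
\[
\sup_{\xi\in S_L}\,\inf_{\eta\in S_K}\,\inf_{a\in M_1}\,\inf_{b\in N_1}\Bigl(\|\xi-\eta\|^2+K\|a\|_2^2+K\|b\|_2^2-\|a\xi\|^2-\|\xi b\|^2\Bigr)\leq0.
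\]
Apply Propositions \ref{recognize} and \ref{equiv}.
\end{proof}

\subsection{Fixed algebras (continued)}

\begin{thm}\label{fixed}
For all tracial von Neumann algebras $M$ and $N$, the category $\cC_{M,N}$ is equivalent to $\Corr(M,N)$. Furthermore, the following are equivalent:
\begin{enumerate}
\item $M$ and $N$ are atomic.
\item $\cC_{M,N}$ is $\forall\exists$-axiomatizable.
\item $\cC_{M,N}$ is elementary.
\item $\cC_{M,N}$ is closed under ultrapowers.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is contained in Proposition \ref{equiv}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear.

Assume (1). Each algebra has finite-dimensional central summands whose units have trace arbitrarily close to $1$, so $M_1$ and $N_1$ are totally bounded in the $2$-norm. Choose finite $\frac1n$-nets in them, and let $\delta_{K,n}$ be the quantifier-free formula obtained by restricting the suprema in $\delta_K$ to these nets. In a model of $T_0$, for $K<L$ and $\xi\in S_L$, axiom (A3) shows that $a\mapsto\|a\xi\|^2-K\|a\|_2^2$ is $4L$-Lipschitz on $(M_1,\|\cdot\|_2)$, and similarly on the right. Hence $\delta_{K,n}\leq\delta_K\leq\delta_{K,n}+8L/n$ on $S_L$. Modulo $T_0$, condition (A4) is thus equivalent to the $\forall\exists$ scheme
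\[
\sup_{\xi\in S_L}\,\inf_{\eta\in S_K}\bigl(\|\xi-\eta\|^2-\delta_{K,n}(\xi)\bigr)\leq 8L/n\qquad(n\geq1).
\]
Now (2) follows from Proposition \ref{recognize}.

Assume that (1) fails. By symmetry, we may suppose that $M$ is not atomic. Take $H$ and $(\xi_n)$ from Example \ref{counter}, and form a nonprincipal ultrapower over $\mathbb N$ of the dissection of $H$. By \eqref{limit}, its element $\xi=(\xi_n)^\bullet\in S_2$ satisfies $\|a\xi\|\leq\|a\|_2$ and $\|\xi b\|\leq\|b\|_2$ for all $a\in M$ and $b\in N$. In any member of $\cC_{M,N}$, such an element lies in the image of $i_{12}$. By \eqref{far}, $\xi$ does not. Hence (4) fails.
\end{proof}

\subsection{Changing the sorts}

One might hope to rescue the non-atomic case by using other sets of vectors in place of the $S_K(H)$. The following proposition, which is not needed for the theorems above, rules this out. It makes no claim about encodings whose sorts are not sets of vectors.

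\begin{prop}
Suppose that $M$ is not atomic. Suppose that each $M$-$N$ correspondence $H$ is made into a structure, in a fixed language, in such a way that:
\begin{enumerate}
\item the sorts are closed bounded subsets of $H$ with the induced metric, and together they span a dense subspace;
\item each sort is invariant under the unitary bimodule automorphisms of $H$;
\item the language has predicates for $\ip{a\xi b}{\eta}$, for all $a\in M$, $b\in N$ and all pairs of sorts.
\end{enumerate}
Then the class of structures isomorphic to these is not closed under ultrapowers.
\end{prop}

\begin{proof}
Take $z$ and $(r_n)$ as in Section \ref{fixedultra}, and let $H:=L^2(zM)\otimes L^2(N)$. Suppose that, for a nonprincipal ultrafilter $\cU$ on $\mathbb N$, the ultrapower of the structure of $H$ is isomorphic to the structure of some correspondence. By (1) and (3), that correspondence is identified with the closed span $H'\subseteq H^\cU$ of the sets $B^\cU$, where $B$ ranges over the sorts of $H$. So $M$ acts normally on $H'$, and each $B^\cU$ is invariant under the automorphisms of $H'$. By (1), $H'$ contains the image of the diagonal embedding $d\colon H\to H^\cU$. By (2), $H'$ is invariant under sequences of automorphisms of $H$. It is therefore invariant under all bounded sequences of bimodule maps $H\to H$, as each is a linear combination of four sequences of automorphisms.

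Choose a sort $B$ containing a vector $\xi\neq0$, and set $\epsilon:=\|\xi\|/3$. Choose $\xi_0=\sum_{s=1}^\ell x_s\otimes y_s$, with $x_s\in zM$ and $y_s\in N$, such that $\|\xi-\xi_0\|<\epsilon$.

Fix $m\geq1$. The projections $p_n:=\prod_{t=1}^m\frac12(z+r_{n+t})$ have trace $2^{-m}\tau(z)$ and converge weakly to $2^{-m}z$. Let $T_n$ be right multiplication by $2^{m/2}p_n$ on the first tensor factor of $H$. Then $T_n^*T_n\to1$ and $T_n\to2^{-m/2}$ weakly. Hence $v\zeta:=(T_n\zeta)^\bullet$ defines a bimodule isometry $v\colon H\to H'$ with $d^*v=2^{-m/2}$. It follows that $dH+vH\cong H\otimes\mathbb C^2$, with $d$ and $v$ given by two unit vectors of $\mathbb C^2$. A rotation of $\mathbb C^2$, extended by the identity on the orthogonal complement of $dH+vH$, is an automorphism of $H'$ sending $d\xi$ to $v\xi$. Thus $v\xi\in B^\cU$.

Since $\|v\xi-v\xi_0\|<\epsilon$ and $\|v\xi_0\|>2\epsilon$, there are $n$ and $\eta_m\in B$ with $\|\eta_m-T_n\xi_0\|<\epsilon$ and $\|T_n\xi_0\|>2\epsilon$. Let $q_m\in M$ be the join of the range projections of $x_1p_n,\ldots,x_\ell p_n$. Then $\tau(q_m)\leq\ell\,2^{-m}$ and $q_mT_n\xi_0=T_n\xi_0$, so $\|q_m\eta_m\|>\epsilon$.

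Now let $m$ vary. The projections $e_k:=\bigvee_{m\geq k}q_m$ decrease to $0$, while $\eta:=(\eta_m)^\bullet\in B^\cU\subseteq H'$ satisfies $\|e_k\eta\|\geq\epsilon$ for all $k$. This contradicts the normality of the action on $H'$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AP} C. Anantharaman and S. Popa, \emph{An introduction to $\mathrm{II}_1$ factors}, book draft, \url{https://www.math.ucla.edu/~popa/Books/IIun.pdf}.

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008, 315--427.

\bibitem{FHS} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014), 477--505; arXiv:1004.0741.

\bibitem{GH} I. Goldbring and B. Hart, \emph{A survey on the model theory of tracial von Neumann algebras}, arXiv:2210.15508.

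\bibitem{GHS} I. Goldbring, B. Hart and T. Sinclair, \emph{Correspondences, ultraproducts, and model theory}, arXiv:1809.00049.

\bibitem{IT} A. Ioana and H. Tan, \emph{Existential closedeness and the structure of bimodules of $\mathrm{II}_1$ factors}, arXiv:2306.00474.

\bibitem{Pe} J. Peterson, \emph{On ultraproduct approximations and property (T) factors}, arXiv:2605.16669.

\end{thebibliography}

\end{document}
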